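\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}

\title{The generalized Khavinson conjecture by two changes of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For bounded harmonic functions on the unit ball of $\R^n$, the sharp pointwise
bounds for the gradient and for the radial derivative coincide. This is the
generalized Khavinson conjecture, proved by C.~Liu using Gegenbauer polynomials.
We give a one-page proof that starts from the Poisson formula. Two elementary
changes of variable express the sharp constant at the point $x$ in the direction
$\ell$ as an integral whose integrand is visibly nondecreasing in $|\ip{x}{\ell}|$.
\end{abstract}

\maketitle

\section{Introduction}

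Let $n\ge 2$, let $B$ be the open unit ball of $\R^n$, and let $\sigma$ be the
normalized surface measure on $S=\partial B$. For $x\in B$ and $\ell\in S$, let
$C(x)$ and $C(x,\ell)$ be the smallest numbers such that
\[
|\nabla u(x)|\le C(x)\sup_B|u|,
\qquad
|\ip{\nabla u(x)}{\ell}|\le C(x,\ell)\sup_B|u|
\]
for all bounded harmonic functions $u\colon B\to\R$. Clearly
$C(x)=\sup_{\ell\in S}C(x,\ell)$. We give a new proof of the following theorem.

\begin{theorem}[Liu \cite{Liu}]\label{thm:K}
For every $x\in B\setminus\{0\}$ we have $C(x)=C(x,x/|x|)$.
\end{theorem}

\subsection*{Previous work}
The case $n=2$ is classical. Khavinson \cite{Kh} found the sharp bound for the
radial derivative when $n=3$, and conjectured that it also bounds the gradient.
Kresin and Maz'ya stated the conjecture in all dimensions \cite{KM1} and proved
its analogue for the half-space \cite{KM2}. Markovi\'c \cite{Mar} proved it for
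$x$ near the boundary, Kalaj \cite{Kal} for $n=4$, and Melentijevi\'c \cite{Mel}
for $n=3$.

Liu's proof \cite{Liu} is, to our knowledge, the only previous one that covers
all dimensions. It starts from an integral formula of Markovi\'c and
Melentijevi\'c and shows that $C(x,\ell)$ is a convex function of $\cos\alpha$,
where $\alpha$ is the angle between $x$ and $\ell$. To do so, Liu expands
$C(x,\ell)$ in Gegenbauer polynomials by the addition theorem and differentiates
twice. He then sums the three resulting series by Gegenbauer's product formula,
and finds a perfect square under the integral sign.

\subsection*{What is new}
Our contribution is the following identity and its direct proof.

\begin{theorem}\label{thm:F}
Let $x\in B$, $\ell\in S$ and $\rho=|x|$. For $\omega\in S$ put
\[
k=\sqrt{\omega_1^2+\omega_2^2},\qquad R=\sqrt{1-\rho^2+\rho^2k^2}.
\]
Then
\begin{equation}\label{eq:main}
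C(x,\ell)=\frac1{1-\rho^2}\int_S
\max\Bigl\{\,|nk^2-2|\,|\ip{x}{\ell}|\,,\ nR\,|\omega_1|\,\Bigr\}\,d\sigma(\omega).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:K} from Theorem \ref{thm:F}]
The integrand in \eqref{eq:main} depends on $\ell$ only through
$|\ip{x}{\ell}|$, and is a nondecreasing function of this number. The number is
largest when $\ell=x/|x|$.
\end{proof}

The proof of Theorem \ref{thm:F} uses no special functions, no series and no
derivatives of $C(x,\ell)$, and it is the same in every dimension. The only
fact about harmonic functions that we quote is the Poisson representation
\cite[Chapter 6]{ABR}: the map
\[
f\longmapsto\int_S P(\,\cdot\,,\zeta)f(\zeta)\,d\sigma(\zeta),
\qquad P(x,\zeta)=\frac{1-|x|^2}{|\zeta-x|^n},
\]
is an isometry of $L^\infty(S)$ onto the space of bounded harmonic functions
on $B$. Differentiating under the integral sign gives
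\begin{equation}\label{eq:poisson}
C(x,\ell)=\int_S|\ip{\nabla_xP(x,\zeta)}{\ell}|\,d\sigma(\zeta),
\end{equation}
the extremal $f$ being the sign of $\ip{\nabla_xP(x,\cdot)}{\ell}$.

Step 1 below parametrizes the sphere by the chords through $x$. This is a
classical device, familiar from Malmheden's theorem (see \cite{AKS}), and its
outcome is equivalent to a formula of Markovi\'c \cite{Mar}. The new ingredient
is Step 2. Liu's convexity theorem, and the perfect square in its proof,
suggested looking for a formula of this kind, but we use no result from
\cite{Liu}, \cite{Mar} or \cite{Mel}.

\section{Proof of Theorem \ref{thm:F}}

\subsection*{Step 1: view the sphere from $x$}
For $\omega\in S$ put
\[
h=\sqrt{1-\rho^2+\ip{x}{\omega}^2},\qquad
r=h-\ip{x}{\omega},\qquad q=h+\ip{x}{\omega}.
\]
Then $r,q>0$ and $rq=1-\rho^2$. The chord through $x$ with direction $\omega$
has endpoints $\zeta=x+r\omega$ and $\eta=x-q\omega$ on $S$. The map
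$\omega\mapsto\zeta$ is a diffeomorphism of $S$, and $\ip{\zeta}{\omega}=h$, so
the usual formula for the solid angle reads
\begin{equation}\label{eq:solid}
d\sigma(\zeta)=\frac{r^{n-1}}{h}\,d\sigma(\omega).
\end{equation}
(The differential of the inverse map $\zeta\mapsto(\zeta-x)/|\zeta-x|$ is $1/r$
times the orthogonal projection $\zeta^\perp\to\omega^\perp$, and this
projection multiplies volume by $\ip{\zeta}{\omega}$.) Moreover,
\[
\nabla_xP(x,\zeta)=\frac{n(1-\rho^2)(\zeta-x)}{r^{n+2}}-\frac{2x}{r^n}
=\frac{nq\omega-2x}{r^n}.
\]
Since $1/r=q/(1-\rho^2)$, formula \eqref{eq:poisson} becomes
\begin{equation}\label{eq:chord}
C(x,\ell)=\frac1{1-\rho^2}\int_S|\ip{nq\omega-2x}{\ell}|\,\frac qh\,d\sigma(\omega).
\end{equation}

\subsection*{Step 2: remove the weight $q/h$, one circle at a time}
Choose orthonormal coordinates $\R^n=\mathbb{C}\times\R^{n-2}$ in which
$x=(\rho,0)$ and $\ell=(e^{i\alpha},0)$. The integral in \eqref{eq:main} does
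not depend on the choice of coordinates. The sphere is the union of the circles
\[
\omega=(ke^{i\theta},\omega'),\qquad 0\le\theta\le2\pi,
\]
on each of which $\omega'$, $k$ and $R$ are constant. Since $\sigma$ is
invariant under rotations of the factor $\mathbb{C}$, it suffices to show that
the integrands in \eqref{eq:chord} and \eqref{eq:main} have the same integral
with respect to $\theta$ on each circle.

Fix a circle and put $b=\rho k$. Then $0\le b<R$ and $\ip{x}{\omega}=b\cos\theta$, so
\[
h=\sqrt{R^2-b^2\sin^2\theta},\qquad q=h+b\cos\theta .
\]
Substitute
\[
\psi=\theta+\arcsin\frac{b\sin\theta}{R}.
\]
Then
\begin{equation}\label{eq:psi}
\frac{d\psi}{d\theta}=1+\frac{b\cos\theta}{h}=\frac qh,
\qquad
R\,e^{i\psi}=e^{i\theta}(h+ib\sin\theta)=qe^{i\theta}-b .
\end{equation}
In particular, $\psi$ increases from $0$ to $2\pi$ as $\theta$ does. By the
second identity in \eqref{eq:psi}, the $\mathbb{C}$-component of $nq\omega-2x$ is
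\[
nk\,(b+R\,e^{i\psi})-2\rho=(nk^2-2)\rho+nRk\,e^{i\psi}.
\]
Hence, with $A=(nk^2-2)\ip{x}{\ell}$,
\begin{equation}\label{eq:circle}
\begin{split}
\int_0^{2\pi}|\ip{nq\omega-2x}{\ell}|\,\frac qh\,d\theta
&=\int_0^{2\pi}|A+nRk\cos(\psi-\alpha)|\,d\psi\\
&=\int_0^{2\pi}|A+nRk\cos\psi|\,d\psi .
\end{split}
\end{equation}
The shift $\psi\mapsto\psi+\pi$ changes the sign of the cosine, and
$\frac12(|A+D|+|A-D|)=\max\{|A|,|D|\}$ for real $A$ and $D$. So the last
integral equals
\[
\int_0^{2\pi}\max\bigl\{|A|,\ nR\,|k\cos\psi|\bigr\}\,d\psi .
\]
As $\omega_1=k\cos\theta$, this is the integral of the integrand of
\eqref{eq:main} over our circle. Theorem \ref{thm:F}, and with it
Theorem \ref{thm:K}, is proved. \qed

\begin{remark}
The geometry behind \eqref{eq:psi} is as follows. As $\omega$ runs over one
circle, the projection of $q\omega$ to the plane of $x$ and $\ell$ runs over a
circle with centre $k^2x$, and $(q/h)\,d\theta$ is the uniform measure on that
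circle. A uniform circle looks the same from every direction, apart from the
position of its centre. All the centres lie on the line $\R x$, and this is why
the radial direction is extremal.
\end{remark}

\section{Complements}

Nothing in this section is needed for Theorem \ref{thm:K}. We show that the
other two forms of the theorem given in \cite{Liu} also follow at once, and we
identify all extremal directions.

\subsection*{The explicit constant}
The other endpoint $\eta=x-q\omega$ of the chord is the point $\zeta$ that
belongs to $-\omega$. So \eqref{eq:solid} gives
$d\sigma(\eta)=q^{n-1}h^{-1}d\sigma(\omega)$. Since $q=|\eta-x|$ and
$nq\omega-2x=(n-2)x-n\eta$, formula \eqref{eq:chord} turns into Markovi\'c's
formula
\[
C(x,\ell)=\frac n{1-\rho^2}\int_S
\Bigl|\Bigl\langle\eta-\frac{n-2}n\,x,\ \ell\Bigr\rangle\Bigr|\,
|\eta-x|^{2-n}\,d\sigma(\eta).
\]
Take $\ell=x/|x|$, or any $\ell$ if $x=0$. The integrand then depends only on
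$t=\ip{\eta}{\ell}$, whose density under $\sigma$ is
$\frac{\Gamma(n/2)}{\sqrt\pi\,\Gamma((n-1)/2)}(1-t^2)^{(n-3)/2}$ on $(-1,1)$.
We obtain the sharp constant in the form stated by Liu: for all $x\in B$,
\[
C(x)=\frac{2\,\Gamma(\frac{n+2}2)}{\sqrt\pi\,\Gamma(\frac{n-1}2)}\,
\frac1{1-\rho^2}\int_{-1}^1
\frac{\bigl|t-\frac{n-2}n\rho\bigr|\,(1-t^2)^{\frac{n-3}2}}
{(1-2\rho t+\rho^2)^{\frac{n-2}2}}\,dt .
\]

\subsection*{Convexity}
For each $\omega$, the integrand in \eqref{eq:main} is an even convex function
of $\ip{x}{\ell}=\rho\cos\alpha$. Hence $C(x,\ell)$ is an even convex function
of $\cos\alpha$. This is Liu's convexity theorem.

\subsection*{The extremal directions}
Let $n\ge3$ and $x\ne0$. The integrand in \eqref{eq:main} is continuous in
$\omega$ and nondecreasing in $|\ip{x}{\ell}|$. At the third basis vector
$\omega=e_3$ it equals $2|\ip{x}{\ell}|$. Therefore $C(x,\ell)$ is a
\emph{strictly} increasing function of $|\ip{x}{\ell}|$. It is largest exactly
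for $\ell=\pm x/|x|$, and smallest exactly for $\ell\perp x$.

For $n=2$ we have $k=R=1$, so the first entry of the maximum vanishes. Then
\eqref{eq:main} gives the classical value $C(x,\ell)=\frac4{\pi(1-\rho^2)}$ for
every $\ell$.

\begin{thebibliography}{9}

\bibitem{AKS}
M.~Agranovsky, D.~Khavinson and H.~S.~Shapiro,
\emph{Malmheden's theorem revisited},
Expo. Math. \textbf{28} (2010), 337--350; arXiv:0908.1837.

\bibitem{ABR}
S.~Axler, P.~Bourdon and W.~Ramey,
\emph{Harmonic Function Theory}, 2nd ed.,
Graduate Texts in Mathematics 137, Springer, New York, 2001.

\bibitem{Kal}
D.~Kalaj,
\emph{A proof of Khavinson's conjecture in $\R^4$},
Bull. Lond. Math. Soc. \textbf{49} (2017), 561--570; arXiv:1601.03347.

\bibitem{Kh}
D.~Khavinson,
\emph{An extremal problem for harmonic functions in the ball},
Canad. Math. Bull. \textbf{35} (1992), 218--220.

\bibitem{KM1}
G.~Kresin and V.~Maz'ya,
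\emph{Sharp pointwise estimates for directional derivatives of harmonic
functions in a multidimensional ball},
J. Math. Sci. \textbf{169} (2010), 167--187.

\bibitem{KM2}
G.~Kresin and V.~Maz'ya,
\emph{Optimal estimates for the gradient of harmonic functions in the
multidimensional half-space},
Discrete Contin. Dyn. Syst. \textbf{28} (2010), 425--440.

\bibitem{Liu}
C.~Liu,
\emph{A proof of the Khavinson conjecture},
Math. Ann. \textbf{380} (2021), 719--732. Preprint version:
\emph{A proof of the generalized Khavinson conjecture}, arXiv:1909.00635.

\bibitem{Mar}
M.~Markovi\'c,
\emph{Solution to the Khavinson problem near the boundary of the unit ball},
Constr. Approx. \textbf{45} (2017), 243--271; arXiv:1508.00125.

\bibitem{Mel}
P.~Melentijevi\'c,
\emph{A proof of the Khavinson conjecture in $\R^3$},
Adv. Math. \textbf{352} (2019), 1044--1065; arXiv:1903.04564.

\end{thebibliography}

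\end{document}
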